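\documentclass{elsart}
\usepackage{amsmath}
\newcommand{\sinc}{\mathop{\rm sinc}\nolimits}
\begin{document}
\begin{frontmatter}
\title{Hybrid mesons and the Born-Oppenheimer approximation from causality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
An exact positive sum rule is derived for the couplings discarded in the
Born-Oppenheimer treatment of heavy-quark mesons. It gives a sharp upper bound
on the lowest hybrid potential and two-sided bounds on retardation, with or
without sea quarks. For a linear potential, and under stated regularity
conditions, it fixes the leading long-distance non-adiabatic corrections on the
conventional and hybrid surfaces without assuming a string description.
\end{abstract}
\end{frontmatter}

A meson is called a hybrid when the gluon field holding its valence quark and
antiquark together is out of its ground state. Exotic $1^{-+}$ signals such as
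the $\eta_1(1855)$~\cite{bes} keep these states under experimental study, and
several resonances near the heavy-flavor thresholds are hybrid candidates. Here
I consider a heavy quark and antiquark of mass $M$, and I ask what general
principles say about the approximation used to compute their spectrum.

That approximation is borrowed from molecular physics~\cite{hasenfratz}. The
energies of the light fields are found with the heavy pair held at a fixed
separation $r$, and each energy then serves as a potential in a Schr\"odinger
equation. This leading Born-Oppenheimer (LBO) scheme omits the
$\mathbf p\cdot\mathbf A$ coupling of the moving quarks to the gluons, which
causes retardation and mixes different adiabatic surfaces.

The evidence that these effects are small has been numerical or model dependent.
Morningstar's review~\cite{source} reports that LBO splittings agree to $10\%$
with quenched simulations of nonrelativistic QCD~\cite{jkm}, and it leaves the
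role of sea quarks open. The scheme has since become an effective field theory
with coupled surfaces~\cite{boeft}. The corrections on the lowest surface are
known in terms of Wilson loops~\cite{bpsv} and have been computed in the quenched
continuum limit for $r\approx0.2$--$0.7$~fm~\cite{ew}. Their long-distance forms,
like the hybrid gaps $n\pi/r$, have been obtained by assuming a flux tube or an
effective string~\cite{est,flux,bmp,pns}. Reflection positivity shows that the
lowest potential is concave~\cite{bachas}, but that proof does not extend to
hybrids~\cite{bali}. A causality bound on the lowest potential was recently found
for integrable worldsheet models~\cite{ah}.

In this paper, the discarded couplings are constrained in the gauge theory
itself. The central results are the sum rule~(\ref{master}) and the
inequalities~(\ref{weight}), (\ref{gap}), (\ref{tower}) and (\ref{inertia}),
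which hold at finite $r$ with explicit constants and which I believe to be new.
They lead to the long-distance laws~(\ref{limits}) for hybrid as well as
conventional states. I first derive the sum rule, then apply it to the static
spectrum and to retardation and mixing, and finally discuss sea quarks and the
limits of the method.

Label the static levels as usual by $\Sigma,\Pi,\dots$, with a subscript $g$ or
$u$ for their $CP$ parity, and order their energies as $V_1\le V_2\le\cdots$.
Suppose that the lowest $K$ levels are retained and are separated from the rest
of the spectrum by a gap. I call them the band and write $V(r)$ for their mean
energy. The choice $K=1$ is the $\Sigma_g^+$ surface. In the quenched theory,
$K=3$ adds the hybrid $\Pi_u$ doublet, and $K=4$ adds $\Sigma_u^-$ wherever that
is the next level.

Let $F_1$ and $F_2$ be the chromoelectric forces on the two sources along one
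fixed direction transverse to the axis, and put $F_\pm=(F_1\pm F_2)/\sqrt2$. The
operator $F_+$ exchanges $g$ and $u$, and $F_-$ preserves them. Up to a phase, the
coupling between surfaces $k$ and $n$ is the velocity of source $a$ times
$\langle n|F_a|k\rangle/(V_n-V_k)$~\cite{bpsv}. The couplings leading out of the
band are therefore described by the positive measures
\begin{equation}
d\mu_\pm(\Delta)=\frac4K\sum_{k\le K}\sum_{n>K}
\frac{|\langle n|F_\pm|k\rangle|^2}{\Delta^3}\,
\delta(\Delta-V_n+V_k)\,d\Delta ,
\label{mu}
\end{equation}
where the sum over $n$ includes any continuum. For $K=1$, $\mu_+$ is carried by
$\Pi_u$ states and $\mu_-$ by $\Pi_g$ states.

I take for granted the following standard properties of the continuum theory with
static sources.
\begin{enumerate}
\item[(i)] Physical states have positive norm, and the response to small
displacements of the sources is given by Kubo's formula plus contact terms on each
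worldline. The force has dimension two, so two subtractions suffice and
$\int d\mu_\pm/(1+\Delta^2)<\infty$.
\item[(ii)] The theory is Poincar\'e invariant.
\item[(iii)] The gauge-invariant operators $F_1(t)$ and $F_2(0)$ commute for
$|t|<r$.
\end{enumerate}

Displace the sources by $\xi_a\propto e^{-i\omega t}$ and put
$\xi_\pm=(\xi_1\pm\xi_2)/\sqrt2$. With the levels of the band equally populated,
the mean induced forces are $-N_\pm(s)\,\xi_\pm$, where $s=-\omega^2$. A transition
$k\to n$ with $\Delta=V_n-V_k$ contributes
$-2\Delta|\langle n|F_\pm|k\rangle|^2/[K(\Delta^2+s)]$ to $N_\pm$. This is odd in
$\Delta$, so transitions inside the band cancel in pairs. (Such a mixture is a
passive state~\cite{passive}, which is why positivity survives when hybrids are
included.) After two subtractions,
\begin{equation}
N_\pm(s)=N_\pm(0)+sN_\pm'(0)-\frac{s^2}2\int\frac{d\mu_\pm}{\Delta^2+s}.
\label{disp}
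\end{equation}
Three of the four constants follow from (ii). A rigid displacement costs no
energy. A static relative displacement changes the separation to
$(r^2+2\xi_-^2)^{1/2}$. A pair in uniform transverse motion has the Lagrangian
$-V\sqrt{1-v^2}$. Each statement holds level by level, so
\begin{equation}
N_+(0)=0,\qquad N_-(0)=\frac{2V'}r,\qquad N_+'(0)=\frac V2,\qquad
N_-'(0)\equiv\frac I2 .
\label{ward}
\end{equation}
For $K=1$ these are the known Poincar\'e constraints~\cite{bbp}. The remaining
constant $I$ measures retardation. Quarks moving transversely with velocities
$\pm v$ have kinetic energy $(M+I/2)v^2$, so the LBO centrifugal energy is
multiplied by $1-I/2M$ to first order.

Causality supplies infinitely many further relations. For every even entire
function $\phi$ of exponential type at most $r$ with
$|\phi|\le C/(1+\Delta^2)$ on the real axis,
\begin{equation}
\int\phi\,d(\mu_+-\mu_-)=\phi(0)\,(V-I)+2\phi''(0)\,\frac{V'}r .
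\label{causal}
\end{equation}
To prove this, set $s=p^2$ with ${\rm Re}\,p>0$. The function $(N_+-N_-)/2$ is the
Laplace transform of the retarded response of one source to the other. This
response has no contact terms, and by (iii) it is supported in $t\ge r$. Division
by $p^3$ integrates it three times and preserves that support. By (\ref{disp}) and
(\ref{ward}),
\[
\frac{2(N_--N_+)}{p^3}=\frac{4V'}{rp^3}+\frac{I-V}p
+\int\frac{p\,d(\mu_+-\mu_-)}{\Delta^2+p^2}.
\]
Inverting the transform and adding the reflection in $t$ gives, as distributions,
\[
\int\cos\Delta t\;d(\mu_+-\mu_-)=V-I-\frac{2V'}r\,t^2,\qquad |t|<r .
\]
This proves (\ref{causal}) when $\phi$ is the Fourier transform of a smooth even
function supported in $(-r,r)$. For general $\phi$, let $b$ be the transform of a
smooth even function supported in $[-1,1]$, with $b(0)=1$. By the Paley-Wiener
theorem, $\phi((1-2a)\Delta)\,b(ar\Delta)$ is of the special form for small $a>0$.
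Dominated convergence as $a\to0$ completes the proof.

To extract a positive statement, choose a resolution $\ell<r/2$, write
$\sinc x=\sin x/x$, and define
\[
L=r-2\ell,\qquad y=\frac{\Delta L}2,\qquad w=\sinc^2(\ell\Delta),\qquad
\Omega=\frac{\sqrt3}\ell .
\]
Two energies will control everything:
\begin{equation}
E_0=\frac{L^2V'}r,\qquad
E=\int\frac{d\mu_+}{1+\Delta^2/\Omega^2}=V-\frac{2N_+(\Omega^2)}{\Omega^2}.
\label{E}
\end{equation}
The last equality follows from (\ref{disp}). Thus $E$ is the static energy with
its short-distance self-energy removed, and it does not depend on the additive
constant in $V$. For $K=1$ it is a convergent integral of a Euclidean correlator,
\begin{equation}
E=\int_0^\infty dt\,\Big[2t^2-\frac{4(1-\cos\Omega t)}{\Omega^2}\Big]
\langle F_+(t)F_+(0)\rangle .
\label{euclid}
\end{equation}
Now insert $\phi=w\sin^2y$, which has type $r$, into (\ref{causal}). Since
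$\sinc^2x\le(1+x^2/3)^{-1}$, the result is
\begin{equation}
\int w\cos^2y\;d\mu_++\int w\sin^2y\;d\mu_-=\int w\,d\mu_+-E_0\;\le\;E-E_0 .
\label{master}
\end{equation}
Both terms on the left are nonnegative. If $E-E_0\ll E_0$, the couplings must
therefore gather near the zeros of $\cos y$ and $\sin y$. Band-limited test
functions are a classical tool~\cite{vaaler}, and related locality sum rules are
used in the bootstrap~\cite{lp}. What is specific to the present problem is that
(\ref{ward}) ties the right side to the static potential.

From here on assume $V'>0$, and set
\[
\epsilon=E/E_0-1\ge0,\qquad d\nu_\pm=w\,d\mu_\pm/E_0,\qquad \nu=\nu_++\nu_- ,
\]
regarding $\nu_\pm$ as measures in $y$. Let $q$ stand for $\cos y$ on $\nu_+$ and
for $\sin y$ on $\nu_-$. Then
\begin{equation}
\int d\nu_+\le1+\epsilon,\qquad \int q^2d\nu\le\epsilon,\qquad
\int G\,d(\nu_+-\nu_-)=\tfrac12G''(0).
\label{rules}
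\end{equation}
The last relation is (\ref{causal}) with $\phi=wG$. It holds for every even entire
$G(y)$ of type at most $2$ which is bounded on the real axis and vanishes at the
origin.

The first application is to the position of the hybrid potential. For every
$\beta>1$,
\begin{equation}
\nu_+\{\Delta<\beta\pi/L\}\;\ge\;\frac{48}{\pi^4}
\left[1-\frac{\pi^2\epsilon}{4(\beta-1/\beta)^2}\right].
\label{weight}
\end{equation}
The right side is positive once $\beta-1/\beta>\pi\sqrt\epsilon/2$. For $K=1$, the
lowest $\Pi_u$ energy therefore obeys
\begin{equation}
V_{\Pi_u}-V_{\Sigma_g^+}\;\le\;\frac\pi L
\left[\sqrt{1+\frac{\pi^2\epsilon}{16}}+\frac{\pi\sqrt\epsilon}4\right].
\label{gap}
\end{equation}
To derive (\ref{weight}), write $y_n=n\pi/2$ and take
\[
G=\sin^2y+\lambda h^2,\qquad h=\frac{y\cos y}{y_1^2-y^2},\qquad
\lambda=y_1^2(\beta-1/\beta)^2 .
\]
Then $G\ge0$ and $G''(0)/2=1+\lambda/y_1^4$. Since $y/(y^2-y_1^2)$ decreases for
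$y>y_1$, we have $G\le1$ for $y\ge\beta y_1$. With $u=y-y_1$ we can write
$h=y\sinc u/(y+y_1)$. Hence $h^2\le1/4$ for $u\le0$, while for $u>0$
\[
h^2\le\frac{(1+u/\pi)^2}{4(1+u^2/3)}\le\frac{1+3/\pi^2}4<\frac13 .
\]
So $G\le1+\lambda/3$ everywhere, and (\ref{rules}) gives
\[
1+\lambda/y_1^4\le1+\epsilon+\tfrac13\lambda\,\nu_+\{y<\beta y_1\},
\]
which is (\ref{weight}).

The constants cannot be improved much on the basis of (\ref{rules}). A free string
of tension $\sigma$ has $N_+=\sigma p\tanh(pr/2)$ and $N_-=\sigma p\coth(pr/2)$. It
satisfies (\ref{rules}) with $\ell=0$ and $\epsilon=0$, and it saturates
(\ref{gap}). Next let its tension and density both equal
$Z(z)=\sigma[1+a\cos(2\pi z/r)]$, so that signals still travel at unit speed. Then
(\ref{rules}) holds with $E=\int Z\,dz$ and $E_0=r^2/\!\int dz/Z$, giving
$\epsilon\simeq a^2/2$. To first order in $a$, the lowest frequency exceeds
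$\pi/r$ by the fraction $a/2\simeq0.71\sqrt\epsilon$. The bound allows
$0.79\sqrt\epsilon$.

The higher excitations and their couplings are constrained as well. For $n\ge1$,
define the cell $C_n$ to be the transitions with $|y-y_n|\le\pi/4$, taken from
$\nu_+$ for odd $n$ and from $\nu_-$ for even $n$. Then
\begin{equation}
\left|\nu(C_n)-\frac8{\pi^2n^2}\right|\le4\sqrt{\epsilon(2+3\epsilon)},\qquad
\int_{C_n}(y-y_n)^2\,d\nu\le\frac{\pi^2\epsilon}8 .
\label{tower}
\end{equation}
With $u=y-y_n$, the second inequality follows from (\ref{rules}), because
$|q|=|\sin u|\ge2\sqrt2\,|u|/\pi$ on $C_n$.

The first inequality uses the function $\kappa(y)=1-\sinc2y$, which satisfies
\begin{equation}
\Big(\frac y{y+\pi/2}\Big)^2\le\kappa(y)\le\frac54,\qquad
\int\kappa\,d\nu_-=\int\kappa\,d\nu_+-\frac23 .
\label{kappa}
\end{equation}
The lower bound follows from $\kappa\ge8y^2/15$ for $y\le1$ and
$\kappa\ge1-1/(2y)$ for $y\ge1$. The identity is (\ref{rules}) with $G=\kappa$. In
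particular $\int\kappa\,d\nu\le2+3\epsilon$. Now take
\[
G_n=\frac{(-1)^n\,y\sin2y}{y^2-y_n^2}=2\chi\sinc2u,\qquad\chi=\frac y{y+y_n}.
\]
By (\ref{rules}), the integral of $G_n$ over the measure containing $C_n$, minus
its integral over the other measure, is $8/(\pi^2n^2)$. There are three regions to
estimate.
\begin{itemize}
\item On the other measure $|q|=|\cos u|$, so $|G_n|\le2|q|\chi$.
\item On the same measure outside $C_n$, $|q|=|\sin u|$ and $|\cos u|\le|u|$, so
again $|G_n|\le2|q|\chi$.
\item On $C_n$ we have $\chi\ge1/3$, $y\ge\pi/4$ and $u^2\le|q|$. Since
$2\chi=1+u/(y+y_n)$, it follows that
$|G_n-1|\le\frac23u^2+|q|/(y+y_n)\le4|q|\chi$.
\end{itemize}
The left side of the first inequality is thus at most $4\int|q|\chi\,d\nu$. The
Cauchy-Schwarz inequality and $\chi^2\le\kappa$ finish the proof.

I turn now to retardation, the effect tested numerically in Ref.~\cite{jkm}. Let
$\gamma=(V_{K+1}-V_K)L/\pi$ measure the gap above the band. Then
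\begin{equation}
\left|\,I-V+\frac23\,(L^2+2\ell^2)\,\frac{V'}r\right|
\le E_0\Big(1+\frac1\gamma\Big)^2\sqrt{\epsilon(1+\epsilon)} .
\label{inertia}
\end{equation}
Indeed, (\ref{causal}) with $\phi=w\sinc2y$ shows that the quantity between the
bars equals $-E_0\int\sinc2y\;d(\nu_+-\nu_-)$. By the Cauchy-Schwarz inequality,
its modulus is at most
\[
E_0\sqrt\epsilon\,\Big[\int\sinc^2y\;d\nu_++\int y^{-2}d\nu_-\Big]^{1/2}.
\]
Every transition has $y\ge\pi\gamma/2$, so (\ref{kappa}) gives
\begin{equation}
\int d\nu_-\le\tfrac54(1+1/\gamma)^2(1+\epsilon).
\label{mass}
\end{equation}
The square bracket is then at most
$(1+\epsilon)[1+\gamma^{-2}(1+1/\gamma)^2]\le(1+\epsilon)(1+1/\gamma)^4$, which
proves (\ref{inertia}).

The inertia $I$ of a band is the mean of the inertias of its levels. The value for
the $\Pi_u$ doublet is therefore $(3I_{K=3}-I_{K=1})/2$, and (\ref{inertia}) holds
for the hybrid alone, with its own potential on the left. The right side becomes
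$3/2$ of the bound for $K=3$ plus $1/2$ of the bound for $K=1$.

Three further quantities describe the failure of adiabaticity. Use the symbol
$\parallel$ for the objects built from the force along the axis. The first
quantity is the radial inertia $I_\parallel$. The second is the Born-Huang
potential $\Phi/M$, the correction of order $1/M$~\cite{bpsv}. The third is the
probability $P$, to order $v^2$, that quarks with transverse velocities $\pm v$
drive the light fields out of the band. The last two are ultraviolet divergent, and
I define them with the cutoff $\Delta\le1/\ell$:
\[
\Phi=\frac18\int^{1/\ell}\!\Delta\;
d\big(2\mu_++2\mu_-+\mu_+^\parallel+\mu_-^\parallel\big),\qquad
P=\frac{v^2}2\int^{1/\ell}\frac{d\mu_-}\Delta .
\]
Their behavior as $r\to\infty$ at fixed $\ell$ follows from three additional
hypotheses.
\begin{enumerate}
\item[(a)] The potential is linear: $V=\sigma r+O(1)$, $V'=\sigma+O(1/r)$ and
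$V''=O(1/r^2)$, with $\sigma>0$.
\item[(b)] $N_+(\Omega^2)$ and $N_+^\parallel(\Omega^2)$ are bounded below. That
is, the response of a source to a vibration of fixed Euclidean frequency does not
diverge as its partner recedes.
\item[(c)] $\gamma$ is bounded away from zero. This is the isolation of the band
on which any adiabatic treatment depends.
\end{enumerate}

Hypotheses (a) and (b) say nothing about the excitations, yet they give
$\epsilon=O(1/r)$. Equation~(\ref{gap}) becomes
\[
V_{\Pi_u}-V_{\Sigma_g^+}\le\frac\pi r\,\big[1+O(r^{-1/2})\big].
\]
Equation~(\ref{tower}) shows that, for every fixed $n$, there must be states at
$\Delta=(n\pi/r)[1+O(r^{-1/2})]$. For $K=1$ they are $\Pi_u$ states for odd $n$ and
$\Pi_g$ states for even $n$, and their squared force matrix elements sum
asymptotically to $2\pi n\sigma/r^2$. The level pattern seen in lattice
studies~\cite{fine} is thus forced in these channels. Additional levels of
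negligible weight are not excluded.

With (c) as well, every band satisfies
\begin{equation}
\begin{aligned}
I&=\tfrac13\sigma r+O(\sqrt r), &\qquad I_\parallel&=O(1),\\
\Phi&=\frac{2\sigma}\pi\ln\frac r\ell+O(1), &\qquad
P&=\frac{\zeta(3)}{2\pi^3}\,\sigma r^2v^2\,[1+o(1)] .
\end{aligned}
\label{limits}
\end{equation}
The law for $I$ is immediate from (\ref{inertia}). For $P$, write
$P=\frac14v^2E_0L\int d\nu_-/(wy)$, with $w\ge\sinc^21$ below the cutoff. The
measure $\nu_-$ has bounded mass by (\ref{mass}), and its support stays away from
$y=0$. Outside the even cells $|q|$ is therefore bounded below, so the mass there
is $O(\epsilon)$. The integrand is uniformly small at large $y$, and (\ref{tower})
shows that the integral tends to
$\sum_{n\ \rm even}16/(\pi n)^3=2\zeta(3)/\pi^3$.

For motion along the axis, the Lagrangian of a uniformly moving pair is
$-\sqrt{1-v^2}\,V(r/\sqrt{1-v^2})$. Equations (\ref{ward}), (\ref{causal}) and
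(\ref{E}) then hold with $V$ replaced by $V-rV'$ and $V'/r$ by $V''$. By (a) and
(b), $\int w\,d\mu_+^\parallel=O(1)$. The choice $\phi=w\kappa$ gives
\[
\int w\kappa\,d\mu_-^\parallel=\int w\kappa\,d\mu_+^\parallel-\tfrac23L^2V''=O(1),
\]
so $\int w\,d\mu_-^\parallel=O(1)$ by (c) and (\ref{kappa}). The longitudinal part
of $\Phi$ is therefore bounded, and the choice $\phi=w$ gives $I_\parallel=O(1)$.

The logarithm in $\Phi$ requires control of all the cells at once. Define
\[
D(\tau)=\int(1-\cos2y\tau)\,d\nu,\qquad D_0(\tau)=4\tau-2\tau^2 .
\]
For $0\le\tau\le1$, use $G=\cos2y(1-\tau)-\cos2y$ in (\ref{rules}), for which
$G''(0)/2=D_0$. Elementary trigonometry gives
\[
\begin{aligned}
D-D_0={}&-4\int\sin y\tau\,\sin y(1-\tau)\,\cos y\;d\nu_+\\
&+4\int\sin y\tau\,\cos y(1-\tau)\,\sin y\;d\nu_- .
\end{aligned}
\]
By the Cauchy-Schwarz inequality, $|D-D_0|\le\sqrt{8\epsilon D}$. This implies
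$\sqrt D\le\sqrt{D_0}+\sqrt{8\epsilon}$, and hence
\begin{equation}
|D-D_0|\le\sqrt{32\epsilon\tau}+8\epsilon .
\label{D}
\end{equation}
Put $\tau_0=\ell/L$, so that $\epsilon=O(\tau_0)$. The transverse part of $\Phi$
is $(E_0/2L)\int f\,d\nu$, where $f=y/w$ for $2\tau_0y\le1$ and $f=0$ otherwise.
Compare $f$ with
\[
f_1=\frac1\pi\int_{\tau_0}^\infty\frac{1-\cos2y\tau}{\tau^2}\,d\tau
=y-\frac1\pi\int_0^{\tau_0}\frac{1-\cos2y\tau}{\tau^2}\,d\tau .
\]
Their difference is $O(\tau_0y^2)$ below the cutoff and $O(1/\tau_0)$ above it.
Thus $|f-f_1|\le C\kappa(\tau_0y)/\tau_0$ with an absolute constant $C$, and by
(\ref{D})
\[
\int|f-f_1|\,d\nu\le\frac C{\tau_0^2}\int_0^{\tau_0}D\,d\tau=O(1).
\]
In $\int f_1\,d\nu=\pi^{-1}\int_{\tau_0}^\infty D\,d\tau/\tau^2$, the range
$\tau>1$ contributes $O(1)$ by (\ref{rules}) and (\ref{mass}). By (\ref{D}), the
range $\tau_0<\tau<1$ contributes $(4/\pi)\ln(1/\tau_0)+O(1)$. Since
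$E_0/L=\sigma+O(1/r)$, this completes the derivation of (\ref{limits}).

For $K=1$, the laws for $I$, $I_\parallel$ and $\Phi$ agree with those found from
string models~\cite{bmp,pns}. Here they follow without that assumption, and they
extend to the hybrid. Suppose that (a)--(c) hold for $K=1$ and $K=3$. The two
inertias of the $\Pi_u$ doublet follow by subtraction, as above. Its own Born-Huang
term is $(3\Phi_{K=3}-\Phi_{K=1})/2+\varphi$, where $\varphi$ is the contribution
of the doublet to $\Phi_{K=1}$. With $\Delta_1=V_{\Pi_u}-V_{\Sigma_g^+}$, we have
$\varphi\le\Delta_1E/[4w(\Delta_1)]$, which is $O(1)$ by (\ref{gap}). The
conventional and hybrid surfaces therefore receive the same leading corrections. On
both, the centrifugal energy is reduced by the fraction $\sigma r/6M$, and the
correction to the radial kinetic energy does not grow with $r$. The logarithm in
the $1/M$ potential cancels in their difference, which is the combination entering
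the hybrid excitation energy. Table~\ref{tab} collects these results.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|l|}\hline
Quantity & Finite $r$ & Large $r$\\ \hline\hline
Lowest $\Pi_u$ gap & Eq.~(\ref{gap}) & at most $(\pi/r)[1+O(r^{-1/2})]$\\
Weight near $\Delta=n\pi/r$ & Eq.~(\ref{tower}) & $8/(\pi n)^2+O(r^{-1/2})$\\
Transverse inertia $I$ & Eq.~(\ref{inertia}) & $\sigma r/3+O(\sqrt r)$\\
Radial inertia $I_\parallel$ & & $O(1)$\\
Born-Huang term $\Phi$ & & $(2\sigma/\pi)\ln(r/\ell)+O(1)$\\
Mixing probability $P$ & & $\zeta(3)\,\sigma r^2v^2\,[1+o(1)]/(2\pi^3)$\\ \hline
\end{tabular}
\end{center}
\caption{Summary of results. The finite-$r$ bounds need only (i)--(iii), an
isolated band and $V'>0$. The first two large-$r$ entries also use (a) and (b),
and the others use (a)--(c).\label{tab}}
\end{table}

Nothing in the finite-$r$ derivations neglects light sea quarks. With massive sea
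quarks the $\Sigma_g^+$ level remains isolated, while the hybrid may become a
resonance in a continuum of states containing light mesons. The bound~(\ref{gap})
could then be met by a mere threshold, but (\ref{weight}) retains its content. As
long as the ground-state potential rises, a definite amount of $\Pi_u$ strength
must lie below a calculable energy, however that strength is shared among decay
channels. Retardation on the lowest surface likewise remains bounded by
(\ref{inertia}). Beyond string breaking $V'$ tends to zero, hypothesis (a) fails,
and these bounds become empty. The limits~(\ref{limits}) thus concern theories in
which the flux tube cannot break.

Some limitations should be stated. The results constrain the static spectrum and
coefficients of the expansion in $1/M$, averaged over degenerate multiplets. They
do not cover $\Lambda$-doubling, the velocity-independent potential of order
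$1/M^2$, or the heavy-quark spin couplings now being computed on the
lattice~\cite{spin}. I have not evaluated $\epsilon$, and I do not expect it to be
small at the sizes of bottomonium states, so the bounds do not supersede the $10\%$
figure of Ref.~\cite{jkm} at the $b$-quark mass. They hold instead at any
separation where the potential rises and for any sea-quark masses, with
coefficients independent of $M$. For $K=1$, their one new input,
Eq.~(\ref{euclid}), is an integral of the same chromoelectric correlators that were
measured in Ref.~\cite{ew}.

\end{document}
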